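\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\Car}{\mathscr C}
\newcommand{\red}{\mathrm{red}}
\newcommand{\oS}{\overline S}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Fil}{Fil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
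\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Quasi-$F$-split heights of klt threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p>41$, we give an explicit and sharp upper bound for the quasi-$F$-split height of a three-dimensional klt singularity. We also prove that log del Pezzo pairs with standard coefficients have height at most two, whereas every positive integer is the height of some klt threefold singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety $V$ in characteristic $p>0$ is called \emph{$h$-quasi-$F$-split} if the restriction $R^{h-1}\colon W_h\cO_V\to\cO_V$ factors through $F\colon W_h\cO_V\to F_*W_h\cO_V$ as a map of $W_h\cO_V$-modules \cite{Yob}. The least such $h$ is the \emph{height} of $V$, and $V$ is \emph{quasi-$F$-split} if its height is finite. Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa established the following results.
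\begin{enumerate}
\item[(I)] Log del Pezzo pairs with standard coefficients are $2$-quasi-$F$-split if $p$ is larger than a non-explicit constant \cite{K1}.
\item[(II)] If $p>41$, then such pairs are quasi-$F$-split, and so are $\Q$-factorial affine klt threefolds. Both assertions fail for $p=41$ \cite{K2}.
\item[(III)] If $p>41$, then these threefolds are even quasi-$F$-regular \cite{K3}.
\end{enumerate}

The statements (II) and (III) do not bound the height. Our aim is to do so in the whole range $p>41$, and without assuming $\Q$-factoriality. The bound is in terms of a Koll\'ar component, that is, the log del Pezzo pair $(X,\Delta)$ extracted by a plt blow-up. Recall that $(X,\Delta)$ is \emph{$\epsilon$-lc} if all its log discrepancies are at least $\epsilon$. It is \emph{exceptional} if $(X,\Delta+B)$ is klt for every effective $\Q$-divisor $B\equiv-(K_X+\Delta)$. In the following theorems the base field is algebraically closed of characteristic $p>41$.

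\begin{theoremA}[Subsection \ref{ss-upper}]\label{A}
Let $x\in(V,\Delta_V)$ be a three-dimensional klt singularity with standard coefficients, and let $(X,\Delta)$ be an $\epsilon$-lc Koll\'ar component over $x$. Then $(V,\Delta_V)$ is $h$-quasi-$F$-split at $x$ for every integer $h\geq2$ such that
\[
p^h>\frac6\epsilon+275 .
\]
If $(X,\Delta)$ is exceptional, then $(V,\Delta_V)$ is $2$-quasi-$F$-split at $x$.
\end{theoremA}

In view of (I), one might expect the height to be always at most two. This is false, however large $p$ is.

\begin{theoremA}[Subsection \ref{ss-examples}]\label{B}
Let $\lambda$ be a supersingular value of the Legendre parameter. For a positive integer $l$ prime to $p$, let $V_l$ be the germ at the origin of
\[
y^2=x(x-z^2)\bigl(x-(\lambda+w^p)z^2\bigr)+w^l .
\]
Then the following hold for every $h\geq1$.
\begin{enumerate}
\item $V_l$ is klt. It is $\Q$-factorial if $l$ is prime to $6$, and it has a $\frac6l$-lc Koll\'ar component if $6\mid l$.
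\item If $l\geq p+p^2+\dots+p^h$, then $V_l$ is not $h$-quasi-$F$-split.
\item If $6\mid l$ and $p+\dots+p^h\leq l<p^{h+1}-275$, then $V_l$ has height exactly $h+1$.
\end{enumerate}
\end{theoremA}

Thus the bound of Theorem \ref{A} is attained for every $p>41$ and every height $\geq2$. Letting $p\to\infty$ in (2) shows that the constant $6$ cannot be lowered. We do not claim that the additive term $275$ is optimal.\footnote{Item (II) in the introduction of \cite{K2} quotes the threefold theorem of \cite{K1} with the conclusion ``$2$-quasi-$F$-split''. By Theorem \ref{B}, the ``$2$'' has to be omitted there. The original statement \cite[Theorem A]{K1} asserts only quasi-$F$-splitting.}

Theorem \ref{A} is deduced from two results on surfaces. The first one determines the constant in (I).

\begin{theoremA}[Theorem \ref{t-height2}]\label{C}
Every log del Pezzo pair with standard coefficients is $2$-quasi-$F$-split.
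\end{theoremA}

Neither number can be improved: the theorem fails for $p=41$ by \cite[Theorem D]{K2}, and non-$F$-split klt del Pezzo surfaces exist in every characteristic \cite{CTW}. We do not treat the primes $p<41$. For the terminology in the second result, see Subsection \ref{ss-notation}.

\begin{theoremA}[Theorem \ref{t-inj}]\label{D}
Let $(X,\Delta)$ be an $\epsilon$-lc log del Pezzo pair with standard coefficients, and let $M\equiv-\mu(K_X+\Delta)$ be an orbifold divisor with $\mu>1$. If $(X,\Delta)$ is exceptional or $p\mu>6/\epsilon+275$, then
\[
F\colon H^2(X,\cO_X(-M))\to H^2(X,\cO_X(-pM))
\]
is injective.
\end{theoremA}

\subsection{Overview of the proofs}

\subsubsection{Theorems \ref{A} and \ref{B}}
We filter the local cohomology of $V$ by the pole order along $X$, in the spirit of the inversion of adjunction of \cite{K1}. Consider the leading term of a Witt vector class killed by Frobenius. Theorem \ref{C} confines it to the last Witt coordinate, and Theorem \ref{D} then shows that it vanishes.

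For Theorem \ref{B}, we pull back a family of elliptic curves by the Frobenius of the base, take the cone, and add a high power of $w$ to the equation. See \cite[Example 7.7]{KTY} and \cite{TY} for related examples.

\subsubsection{Theorems \ref{C} and \ref{D}}
As in \cite{K1,K2}, Serre's map turns a class killed by Frobenius into a \v Cech cocycle of one-forms with a very negative twist. We need an effective substitute for Serre vanishing for such cocycles. There are three steps.
\begin{enumerate}
\item We find a complement of $(X,\Delta)$ whose index one cover is birational to a K3 or a del Pezzo surface, and we bound the degrees of the equations of this surface (Section \ref{s-covers}).
\item We write the cocycle as a coboundary of rational forms (Proposition \ref{p-solve}). This is a variant of the classical fact that a cone has no deformations of weight below minus the degrees of its equations.
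\item We show that the poles of these forms lie on a contractible curve (Proposition \ref{p-poles}). Near such a curve, the $F$-regularity theorem of Hacon and Xu applies.
\end{enumerate}

The link between exceptional complements and quotients of K3 surfaces goes back to Shokurov \cite[1.12]{Sho}. For recent work on indices, in which the number $66$ also occurs, see \cite{Com,BWX}. We use this link only as a tool. Our lifting argument is adapted from \cite[Theorem 4.10]{K2}. Step (3) uses a degree estimate in the style of Tango \cite{Tan} and the residue computation of Graf \cite{Gra}.

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}
\begin{enumerate}
\item Except in Lemma \ref{l-char0}, the base field $k$ is algebraically closed of characteristic $p>41$. We use the terminology of \cite{K2,Kol}. In particular, $\cO(D)=\cO(\lfloor D\rfloor)$, and $W_m\cO(D)$ consists of the Witt vectors $(f_0,\dots,f_{m-1})$ with $f_l\in\cO(p^lD)$. A pair is \emph{$F$-split} if it is $1$-quasi-$F$-split.

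\item $(X,\Delta)$ always denotes a log del Pezzo pair with standard coefficients. We set $L:=-(K_X+\Delta)$ and write $\Delta=\sum(1-1/r_\Gamma)\Gamma$, the sum being over all prime divisors. On a surface of del Pezzo type we can run an MMP for any divisor, and nef divisors are semi-ample \cite[Remark 2.4]{K2}. In particular, negative definite curves can be contracted.

\item $M_\Gamma$ denotes the coefficient of $\Gamma$ in $M$. A $\Q$-divisor $M$ on $X$ is an \emph{orbifold divisor} if $r_\Gamma M_\Gamma\in\Z$ for all $\Gamma$. It has \emph{degree} $\mu$ if $M\equiv\mu L$. For an orbifold divisor we have $\lceil M\rceil=\lfloor M+\Delta\rfloor$, so Serre duality gives a perfect pairing
\begin{equation}\label{e-dual}
H^i(\cO_X(-M))\times H^{2-i}(\cO_X(M-L))\to H^2(\cO_X(-L))\simeq k .
\end{equation}

\item Valuations are divisorial, and we extend them to tame covers without rescaling. For a rational $q$-form $\delta$, $\ord_\Gamma\delta$ is its order as a section of $\Omega^q(\log\Gamma)$. This defines $v(\delta)$, compatibly with tame covers. We have $v(d\delta)\geq v(\delta)$. If $\delta$ is closed, then $v(\Car\delta)\geq v(\delta)/p$, where $\Car$ is the Cartier operator.

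\item For $\Q$-divisors on different models or covers, $D\leq D'$ means that $v(D)\leq v(D')$ for all $v$. If $D$ is nef, then by the negativity lemma it suffices to check this over the prime divisors of the model which carries $D'$.

\item A rational one-form $\delta$ is \emph{$A$-regular} along $\Gamma$ if $\ord_\Gamma\delta\geq A_\Gamma$ and if, when $A_\Gamma\in\Z$, it is a section of $\Omega^1(-A)$ at the generic point of $\Gamma$. Equivalently, it becomes a section of $\Omega^1(-A)$ on a tame cover on which $A_\Gamma$ becomes integral.
\end{enumerate}

\subsection{Quasi-$F$-splitting}\label{ss-qfs}
Let $(V,\Delta_V)$ be a local or projective pair of dimension $d$ with $\lfloor\Delta_V\rfloor=0$. By \cite[Lemma 3.13]{K1} and the right exactness of top cohomology, it fails to be $h$-quasi-$F$-split if and only if there is a class
\begin{equation}\label{e-crit}
\eta\in H^d_{\mathfrak m}(W_h\cO_V(K_V+\Delta_V))\quad\text{with}\quad F\eta=0,\quad R^{h-1}\eta\neq0 .
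\end{equation}
In the projective case, $H^d_{\mathfrak m}$ means $H^d$.

For an orbifold divisor $M$, let $\cB_m(M)$ be the cokernel of $F\colon W_m\cO_X(-M)\to F_*W_m\cO_X(-pM)$. Serre's map
\[
(f_0,\dots,f_{m-1})\mapsto\sum_l f_l^{p^{m-1-l}}\,d\log f_l
\]
embeds $\cB_m(M)$ in the closed rational one-forms, and it turns $R$ into $\Car$ (see \cite[Lemma 2.9 and Section 6]{K2}). By this formula, a section $\xi$ of $\cB_m(M)$ over $U$ satisfies $v(\xi)\geq v(p^mM)$ for all $v$ centred on $U$. Moreover, it is $p^mM$-regular along every $\Gamma$ with $p\nmid r_\Gamma$. Cocycles are always taken for a finite affine open cover $(U_i)$ of $X$.

\subsection{Vanishing results}

\begin{lemma}\label{l-van}
If $P$ is a nef and big $\Q$-divisor on a surface $Z$ of del Pezzo type, then $H^1(Z,\cO_Z(-P))=0$.
\end{lemma}

\begin{proof}
By duality, we have to show that $H^1(\cO_Z(K_Z+D))=0$ for $D:=\lceil P\rceil$. Let $f\colon Z\to Z'$ be a $D$-MMP, so that $D':=f_*D$ is nef and big. As $Z'$ is klt and $D\geq f^*D'$, we have $f_*\cO_Z(K_Z+D)=\cO_{Z'}(K_{Z'}+D')$. This sheaf has no $H^1$, because Kawamata--Viehweg vanishing holds on surfaces of del Pezzo type for $p>5$ \cite[Theorem 1.1]{ABL}. Finally, $R^1f_*\cO_Z(K_Z+D)=0$ by the vanishing theorem for birational morphisms of surfaces \cite[Theorem 10.4]{Kol}, applied on a resolution.
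\end{proof}

Together with \eqref{e-dual}, this gives $H^1(\cO_X(M))=0$ for every orbifold divisor $M\equiv\mu L$ with $\mu\in\Q$. For such $M$, we may therefore identify $H^1(\cB_m(M))$ with the kernel of $F$ on $H^2(W_m\cO_X(-M))$.

\begin{lemma}\label{l-support}
Let $M\equiv\mu L$ be an orbifold divisor and let $(\xi_{ij})$ be a cocycle of $\cB_1(M)$. Assume that $\xi_{ij}=\delta_i-\delta_j$ for exact rational forms $\delta_i$. Assume also that there is a negative definite curve $\Sigma$, possibly empty, such that $\ord_\Gamma\delta_i\geq pM_\Gamma$ for all prime divisors $\Gamma\not\subseteq\Sigma$ of $U_i$. Then the class of $(\xi_{ij})$ is zero.
\end{lemma}

\begin{proof}
If $\ord_\Gamma df>\ord_\Gamma f$, then the leading term of $f$ is a $p$-th power, which we can subtract from $f$. Hence $\delta_i$ is a section of $\cB_1(M)$ outside $\Sigma'$, the union of $\Sigma$ and a finite set. Thus our class comes from $H^1_{\Sigma'}(\cB_1(M))$.

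By \cite[Theorem 3.1]{HX}, $(X,\Delta)$ is globally $F$-regular locally over the contraction of $\Sigma$. Since $\{-M\}\leq\Delta$, the map $\cO_X(-M)\to F_*\cO_X(-pM)$ splits near each connected component of $\Sigma'$. Therefore $H^1_{\Sigma'}(\cB_1(M))\to H^2_{\Sigma'}(\cO_X(-M))$ is zero.
\end{proof}

\section{Index one covers of complements}\label{s-covers}

In this section, we attach to $(X,\Delta)$ a K3 or del Pezzo surface with equations of small degree.

\begin{notation}\label{n-cover}
Let $C\neq0$ be an effective orbifold divisor of degree $c$. Set $B:=C/c$ and $\Theta:=\Delta+B$, and assume that $(X,\Theta)$ is lc. Let $a(v)$ be its log discrepancy. For a prime divisor $\Gamma\subseteq C$ we have
\begin{equation}\label{e-a}
a(\Gamma)=1/r_\Gamma-B_\Gamma\leq(c-1)B_\Gamma .
\end{equation}
Let $n$ be the least positive integer with $n(K_X+\Theta)\sim0$.

If $p\nmid n$, take $\psi$ with $\psi^n\in k(X)$ and $\dv\psi=K_X+\Theta=B-L$. Let $\tX$ be the normalisation of $X$ in $k(X)(\psi)$, and let $G=\mu_n$ be the Galois group. Set $\omega:=\omega_0/\psi$, where $\omega_0$ is a rational two-form with divisor $K_X$. Then $v(\omega)=a(v)$ for all $v$, and $G$ acts faithfully on $k\omega$. The cover has ramification index $r_\Gamma$ along each $\Gamma\not\subseteq C$. Away from $C$, the surface $\tX$ has Du Val singularities and $\omega$ generates its canonical sheaf.
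\end{notation}

\begin{definition}
A \emph{model of type $(d,\nu)$} is a Du Val surface $\oS=\Proj k[x_0,\dots,x_s]/I$ birational to $\tX$ such that $\deg x_0=1$, all $\deg x_l\leq d$, the prime ideal $I$ is generated in degrees $\leq2d$, and $N:=\dv x_0$ satisfies $N\leq\nu B$.
\end{definition}

\subsection{The exceptional case}
We call $C$ \emph{small} if there is no nonzero effective orbifold divisor of degree $\leq c-1$. Degrees form a discrete set, so some $C$ has minimal degree, and this one is small. We begin in characteristic zero.

\begin{lemma}\label{l-char0}
Consider the data of Notation \ref{n-cover} over an algebraically closed field $k$ of characteristic zero. Assume that $(X,\Theta)$ is klt, that $n/c\in\Z$, and that $H^0(\cO_X(iL-jC))=0$ for all integers $i,j$ with $0<i-jc\leq c-1$. Then $\tX$ is birational to a K3 surface.
\end{lemma}

\begin{proof}
Define the \emph{weight} of the character of $\psi^{-i}$ to be $i\in\Q/c\Z$. This is well defined as $n\in c\Z$, and $\omega$ has weight $1$. If $f$ is an eigenfunction whose weight is represented by $\sigma=i-jc$, then $\dv f+\sigma B$ is an orbifold divisor linearly equivalent to $iL-jC$. This implies the following.
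\begin{enumerate}
\item[$(*)$] Let $\omega'$ be an eigenform of weight $\sigma\in(0,c]$. If $v(\omega')>-\sigma v(B)$ for all prime divisors $v$ of $\tX$, then $\omega'\in k\omega$.
\end{enumerate}
Indeed, write $\omega'=f\omega$. The orbifold divisor $\dv f+(\sigma-1)B$ has coefficients $>-1/r_\Gamma$, so it is effective. Its degree is at most $c-1$. Hence $\sigma=1$ and $f$ is constant.

Let $Y\to\tX$ be an equivariant resolution which is minimal away from $C$, and let $E$ be the reduced preimage of $C$. We may assume that $E$ is simple normal crossing, that components in the same orbit are disjoint, and that components of positive genus are disjoint. The curve $E$ is connected, and $K_Y:=\dv\omega$ is effective and supported on $E$.

\smallskip\noindent\emph{Step 1: the Picard group of $E$.}
Let $Z\geq E$ be a divisor supported on $E$ such that $Z-E$ is exceptional over $\tX$. By $(*)$, $H^0(K_Y+Z)=k\omega$. By duality, $H^1(\cO_Y)\to H^1(\cO_Z)$ is surjective, so $\Pic^0Z$ is proper. It follows that the dual graph of $E$ is a tree and that $\Pic Z\to\Pic E$ is injective.

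\smallskip\noindent\emph{Step 2: a nef divisor.}
Let $E_+$ be the sum of the components of positive genus. Successively contract the $(-1)$-curves disjoint from $E_+$. We reach a smooth surface $Y'$ on which $K_{Y'}+E_+$ is nef. Its pullback $P$ is the positive part of $K_Y+E_+$. Thus $P$ is integral and $G$-invariant, and $0\leq P\leq K_Y+E$.

It suffices to show that $P=0$. In that case $K_{Y'}=0$ and $E_+=0$. Moreover, $H^1(\cO_Y)$ injects into $H^1(\cO_E)=0$ by Kawamata--Viehweg vanishing, so $Y'$ is a K3 surface.

The sheaf $\cO_E(P)$ is globally generated, because $E$ is a tree, $P$ is nef, and $P$ restricts to the canonical class on $E_+$. We claim that if $\tau\in H^0(\cO_E(P))$ is an eigenvector of weight $\sigma\in[0,c)$, then
\begin{equation}\label{e-weight}
P_\Gamma\leq\sigma B_\Gamma\qquad\text{for every $\Gamma\subseteq E$ with $\tau|_\Gamma\neq0$.}
\end{equation}
A general section of $\cO_E(P)$ vanishes only at smooth points of $E$. Its divisor extends to any $Z$ as in Step 1, and hence so does the section. Thus all sections extend to $Z$. By the theorem on formal functions, $\tau|_\Gamma$ is induced by an eigenfunction $f$ which is a section of $\cO_Y(P)$ over a neighbourhood of the centre of $\Gamma$ on $X$. Since $P\leq K_Y+E$, \eqref{e-a} shows that the orbifold divisor $\dv f+\sigma B$ is effective on this neighbourhood. Pulling it back to $Y$ gives \eqref{e-weight}.

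\smallskip\noindent\emph{Step 3: $P=0$.}
Suppose that $P\neq0$. Let $\sigma\in[0,c)$ be the largest weight occurring in $H^0(\cO_E(P))$. Then $\sigma>0$ by \eqref{e-weight}. As $H^0(\cO_Y(P))=k$ by $(*)$, the weight $\sigma$ occurs in $H^1(\cO_Y(P-E))$.

Choose a $G$-invariant $\Q$-divisor $B'\leq B$ on $Y$ which is supported on $E$, is very close to $B$, is positive on every component of $E$, and has general coefficients. For $s>0$ put
\[
D_s:=\max\{P-\lceil sB'\rceil,\,-E\}.
\]
These divisors decrease from $P-E$ to $-E$, one orbit of curves at a time, and $H^1(\cO_Y(-E))=0$. Hence there are $s$ and an orbit $\Gamma$ such that $sB'_\Gamma$ is an integer, $sB'_\Gamma\leq P_\Gamma$, and $\sigma$ occurs in $H^1(\cO_\Gamma(D_s))$.

Take an eigenvector $\tau'\in H^0(\cO_E(P))$ which is nonzero on $\Gamma$, say of weight $\sigma'\in[0,\sigma]$. It defines a map $\cO_\Gamma(-\lceil sB'\rceil)\to\cO_\Gamma(D_s)$ which is surjective on $H^1$. By duality, $H^0(\omega_\Gamma(\lceil sB'\rceil))$ contains an eigenvector of weight
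\[
\sigma'':=c-\sigma+\sigma'\in(\sigma',c].
\]
By Kawamata--Viehweg vanishing, it lifts to an eigenform $\omega'\in H^0(K_Y+\Gamma+\lceil sB'\rceil)$ with a pole along $\Gamma$. By \eqref{e-weight} we have $sB'_\Gamma\leq\sigma'B_\Gamma$. Since $B'$ is close to $B$ and there are finitely many weights, we get $s<\sigma''$. Thus $\omega'$ contradicts $(*)$.
\end{proof}

\begin{theorem}\label{t-K3}
Assume that $(X,\Delta)$ is exceptional and $C$ is small. Then the following hold.
\begin{enumerate}
\item On any resolution of $X$, the reduced preimage of $C$ is a simple normal crossing tree of smooth rational curves.
\item $n/c\in\Z$ and $\varphi(n)\leq21$. In particular, $p\nmid n$, and $n\leq60$ or $n=66$.
\item $\tX$ is birational to a K3 surface $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{e-a}, $c>1$. Since $K_X+C_\red\leq C-L$ and $C$ is small, $H^0(K_X+C_\red)=0$. As $X$ is rational, the preimage $E$ in (1) satisfies $H^1(\cO_E)=0$. This proves (1).

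If $C/e$ were an orbifold divisor for an integer $e\geq2$, then $a>0$ would give $c>e$, hence $c/e\leq c-1$. This contradicts smallness. Since $nB=(n/c)C$ is an orbifold divisor, we get $n/c\in\Z$.

\smallskip\noindent\emph{Step 1: lifting.}
Extract all divisors with $a<1$ and take the minimal resolution. We obtain a crepant pair $(Z,\Theta_Z)$ in which $Z$ is smooth of del Pezzo type, and $\Theta_Z$ is effective with multiplicity at most $1$ at every point.

Let $g\colon Z\to Z_0$ be the anticanonical model. As $Z_0$ is klt, $\Exc(g)$ is simple normal crossing, and $\kappa(K_Z+\Exc(g))=-\infty$. Such a pair lifts to $W(k)$ when $p>5$ \cite[Theorem 1.3]{Kaw}. Any other curve $\Gamma\subset Z$ has $K_Z\cdot\Gamma<0$. Thus $H^1(\cO_\Gamma(\Gamma))=0$, and $\Gamma$ lifts as well.

Lift the components of $\Theta_Z$ and of $\Exc(Z\to X)$, and denote geometric generic fibres by the subscript $K$. By semicontinuity of multiplicities, $(Z_K,\Theta_K)$ is klt. It is Calabi--Yau of index $n$, as the index is the common denominator of the coefficients. Contract the lifted exceptional curves by Artin's criterion. By semicontinuity of $h^0$, the resulting data satisfy the assumptions of Lemma \ref{l-char0}. So the cover of $Z_K$ is birational to a K3 surface $S_K$. Since $G$ acts faithfully on its two-form, $\varphi(n)\leq21$.

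\smallskip\noindent\emph{Step 2: specialisation.}
Blowing up points of multiplicity $1$ gives the terminal model $Z'_K$ of $(Z_K,\Theta_K)$. It contains every divisor with $a\leq1$, so it maps to $S_K/G$. The components of its boundary with non-standard coefficients are contracted by this map. Hence they form a negative definite curve.

Perform the same blow-ups along sections over a finite extension of $W(k)$, and let $(Z',\Theta')$ be the special fibre. The divisor $\Theta'$ is effective, and it is the crepant pullback of $\Theta_Z$. As $\Theta_Z$ has multiplicities $\leq1$, it follows that $\Theta'$ is the strict transform of $\Theta_Z$. So the non-standard part of $\Theta'$ is again negative definite. Contracting it, we get a klt Calabi--Yau pair with standard coefficients.

The index one cover of this pair is a Du Val surface with trivial canonical class. Its $\chi(\cO)$ equals $\sum_{i=0}^{n-1}\chi(\cO_{Z'}(i(K_{Z'}+\Theta')))$. This sum can be computed on the generic fibre, where it is $\chi(\cO_{S_K})=2$. This proves (3).
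\end{proof}

\begin{proposition}\label{p-K3model}
In the situation of Theorem \ref{t-K3}, there is a model $\oS$ of type $(d,\lambda(c-1))$ with minimal resolution $S$ such that $\rho:=2d\lambda$ satisfies
\[
\rho\leq42,\qquad\text{and}\qquad\rho\leq\max\{24,\tfrac{n-1}2\}\ \text{ if }n>42 .
\]
\end{proposition}

\begin{proof}
The form $\omega$ has no zeros on the minimal resolution of $\tX\setminus C$, so this resolution is an open subset of $S$. Its complement $\partial$ is a connected $G$-invariant curve which supports a nef and big divisor. Let $N$ be a nef $\Q$-divisor supported on $\partial$. By \eqref{e-a} and the negativity lemma, $N\leq\lambda(c-1)B$ holds as soon as
\begin{equation}\label{e-lambda}
v(N)\leq\lambda\,a(v)\quad\text{for all $v$ lying over components of $C$.}
\end{equation}
This is the case if $(S,N/\lambda)$ is lc, for instance if $N$ has multiplicities $\leq\lambda$.

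We use the following results of Saint-Donat \cite{SD} on a nef and big divisor $N$.
\begin{itemize}
\item $H^1(S,\cO_S(mN))=0$ for all $m$, and $N$ is base point free unless $N\cdot\Phi=1$ for an elliptic fibre $\Phi$.
\item If $N^2\geq12$ and $N\cdot\Phi\geq4$ for all elliptic fibres $\Phi$, then the section ring of $N$ is generated in degree one with quadratic relations. So we can take $d=1$.
\end{itemize}
If $N$ is base point free, then its section ring is free over a polynomial ring in three linear forms, with a basis in degrees $\leq3$. The multiplication table of this basis shows that we can take $d=3$. In each case below, we assume that the previous cases do not occur.

\smallskip\noindent\emph{Case 1: $\partial$ has a component $N$ with $p_a(N)\geq2$.}
Then $N$ is base point free. If $N^2\leq10$, or if $N\cdot\Phi\leq3$ for some $\Phi$, then $N$ has multiplicities $\leq4$, and we take $(d,\lambda)=(3,4)$. Otherwise $d=1$, and we claim that \eqref{e-lambda} holds with $\lambda=\max\{1,\frac{n-1}4\}$.

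We may assume that $v$ is centred at a closed point $s\in N$. Linearise the action of the stabiliser $G_s$. The terminal model of $(X,\Theta)$ maps to $S/G$. Over the image of $s$, it extracts the divisors with $a\leq1$, among them $v$. These are monomial valuations $(\alpha,\beta)$, with $a=\alpha+\beta$.

The fibre over the image of $s$ and the image of $N$ both lie over $C$. By Theorem \ref{t-K3}(1), they meet transversally at a single point, say on the divisor $v'=(\alpha',\beta')$. We have $a(v')\neq1$, since otherwise a nontrivial element of $G_s$ would have determinant $1$. Thus $a(v')\leq1-1/n$. The value of $v$ on the orbit of $N$ depends only on intersection numbers with the fibre. So it can be computed from the curve $u_1^{|G_s|\beta'}=u_2^{|G_s|\alpha'}$, whose image is also transversal to $v'$. For $v=(\alpha,\beta)$ we obtain
\[
v(N)\leq|G_s|\min\{\alpha\beta',\alpha'\beta\}\leq n\sqrt{\alpha\beta\alpha'\beta'}\leq\frac n4\,a(v)a(v')\leq\frac{n-1}4\,a(v).
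\]

\smallskip\noindent\emph{Case 2: two $(-2)$-curves in $\partial$ have intersection number $\geq3$.}
Their sum $N$ is big and base point free. We take $(d,\lambda)=(3,2)$.

\smallskip\noindent\emph{Case 3: $\partial$ supports an elliptic fibre $\Phi$ not of type $\mathrm{II}^*,\mathrm{III}^*,\mathrm{IV}^*$.}
Then $(S,\frac12\Phi)$ is lc. Pick a component $\Sigma$ of $\partial$ with $\Sigma\cdot\Phi>0$. As $p_a(\Sigma)\leq1$, the pair $(S,\frac56\Sigma)$ is lc. If $\Sigma\cdot\Phi\geq2$, then $N:=\Phi+\Sigma$ is nef and big. It is base point free, since distinct elliptic pencils have intersection number $\geq2$. We take $(d,\lambda)=(3,\frac{16}5)$. If $\Sigma\cdot\Phi=1$, we use the Weierstrass equation, which has degree $12$ in $\bP(1,1,4,6)$. Then $N=\Phi+\frac12\Sigma$ and $(d,\lambda)=(6,2)$.

\smallskip\noindent\emph{Case 4: the remaining case.}
Now $\partial$ is a simple normal crossing tree of $(-2)$-curves which contains no $\widetilde D_m$. So it is a diagram $T_{q_1,q_2,q_3}$. As it supports a big divisor, it contains $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$. These consist of a section and a fibre of type $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$, respectively.

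For $\mathrm{IV}^*$, the Weierstrass model of Case 3 gives $(d,\lambda)=(6,3)$. In the other two cases, put the fibre at $z=\infty$, and homogenise the Weierstrass equation $y^2=x^3+g_2(z)x+g_3(z)$ by giving $(x_0,z,x,y)$ the weights $(1,4,10,15)$ or $(1,6,14,21)$. Up to scaling, the leading form is $y^2=x^3+xz^5$ or $y^2=x^3+z^7$. It has an isolated singularity, so $(\oS,N)$ is plt. Thus $(d,\lambda)=(15,1)$ or $(21,1)$.

It remains to check that $n\leq42$ in this case. The components of $\partial$ span a lattice of rank $\geq8$, on which $G$ acts through a group of order $\leq3$. The characteristic polynomial of a generator of $G$ on $H^2_{\rm crys}(S)$ is integral \cite{KM}. Because of $\omega$, it vanishes at a primitive $n$-th root of unity. Hence $\varphi(n)\leq14$, and so $n\leq42$.
\end{proof}

\subsection{The non-exceptional case}

\begin{proposition}\label{p-dPmodel}
Assume that $(X,\Delta)$ is $\epsilon$-lc, and that it is neither exceptional nor $F$-split. Then $(X,\Delta)$ is $2$-quasi-$F$-split. Moreover, we can choose $C$ with $c=n\leq6$ and a $G$-equivariant model $\oS$ of type $(3,\frac1\epsilon+45)$ such that
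\begin{enumerate}
\item $N$ is a smooth elliptic curve in the smooth locus of $\oS$, and $\dv\omega=-N$;
\item $\tX\setminus C$ and $\oS\setminus N$ have the same prime divisors, and the prime divisors over $C$ are centred on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a birational model.}
Choose an effective $B_0\equiv L$ such that $(X,\Delta+B_0)$ is lc and has an lc place $E$. If some effective divisor $\equiv L$ gives a non-lc pair, then we use tie-breaking to make $E$ the only lc place. Extract $E$. The resulting surface is of del Pezzo type. Let $\Psi:=E+\Delta'$, where $\Delta'$ is the strict transform of the part of $\Delta$ different from $E$. Run a $-(K+\Psi)$-MMP. It contracts only components of $B_0$ different from $E$.

We obtain an lc pair $(X',\Psi)$ such that $L':=-(K_{X'}+\Psi)$ is semi-ample. Its log discrepancies are at most those of $(X,\Delta)$, and strictly smaller at the contracted curves. Also, $X'$ carries a log del Pezzo boundary $\geq\Delta'$. In particular, $L'+E$ is big.

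\smallskip\noindent\emph{Step 2: $L'\equiv0$.}
Suppose that $L'\not\equiv0$. We will show that $(X,\Delta)$ is $F$-split.

The pair $(X',\Psi)$ is plt. This is clear if we used tie-breaking. If we did not, then a divisor $\equiv L'$ through a non-plt point would give a non-lc complement of $(X,\Delta)$.

Next, $L'\cdot E>0$. Otherwise $E^2<0$, by the Hodge index theorem and the bigness of $L'+E$. Contracting $E$ would then give a klt pair crepant to $(X',\Psi)$, which is absurd.

So $E$ with its different is a log Fano curve with standard coefficients. It is $F$-split as $p>5$ \cite{Wat}. For $q=1,p$ we have exact sequences
\[
0\to\cO_{X'}(-qL'-E)\to\cO_{X'}(-qL')\to\cO_E(-qL'|_E)\to0 .
\]
A generator $\eta_E$ of $H^1(\cO_E(-L'|_E))=H^1(\omega_E)$ maps to a generator of $H^2(\omega_{X'})$, and $F\eta_E\neq0$. We claim that $F\eta_E$ does not come from $H^1(\cO_{X'}(-pL'))$.

If $L'$ is big, then this group vanishes by Lemma \ref{l-van}. Otherwise $L'$ defines a $\bP^1$-fibration $f\colon X'\to\bP^1$. If $E$ is a section, then the horizontal part of $\Delta'$ is $\frac12\Gamma$ for a nonzero reduced curve $\Gamma$. For $0<t\ll1$, the positive part of $pL'+t\Gamma$ is big and has round-up $\lceil pL'\rceil$. So the group vanishes again.

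Assume finally that $E$ is a $2$-section. Then we may take $L'=f^*L_0$ for a $\Q$-divisor $L_0$. We have $\lfloor-pL'\rfloor=K_{X'}+\lceil(1-p)L'+\frac12E\rceil$. Applying Lemma \ref{l-van} after adding many fibres, we get $R^1f_*\cO_{X'}(-pL')=0$. So the classes on $E$ which come from $X'$ are pulled back from $\bP^1$, and they are invariant under the involution of $E\to\bP^1$. On the other hand, $\eta_E$ is anti-invariant, since an invariant class is pulled back from $\bP^1$ and dies in $H^2(\omega_{X'})$. Hence $F\eta_E$ is anti-invariant, and the claim follows.

By the claim, $F\colon H^2(\omega_{X'})\to H^2(\cO_{X'}(-pL'-E))$ is injective. Dually, there is a Frobenius splitting of $X'$ whose divisor is at least $(p-1)E+\lfloor p\Delta'\rfloor\geq(p-1)\Psi$. By Step 1, its divisor on $X$ is at least $\lceil(p-1)\Delta\rceil=\lfloor p\Delta\rfloor$. So $(X,\Delta)$ is $F$-split, a contradiction.

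\smallskip\noindent\emph{Step 3: the cover.}
Let $\Theta=\Delta+B$ be the crepant transform of $\Psi$ on $X$. Then $B\geq0$. The trace of $B$ on $X'$ is $b_0E$, where $b_0\geq\epsilon$ is the log discrepancy of $(X,\Delta)$ at $E$. Thus $B\leq b_0E$. Since $B$ is ample on $X$, $E$ is ample on $X'$.

The different on $E$ has standard coefficients. So for some $n_0\in\{1,2,3,4,6\}$, the divisor $n_0(K_{X'}+\Psi)$ is Cartier along $E$ and trivial on $E$. The trivialisation lifts to $X'$ by Lemma \ref{l-van}. Hence $n\leq6$. Put $C:=nB$.

Let $\oS$ be the index one cover of $(X',\Psi)$ and let $N$ be the reduced preimage of $E$. Then $\oS$ is a klt del Pezzo surface, $\dv\omega=-N$, and (2) holds. Let $Y$ be a common log resolution of $\tX$ and $(\oS,N)$. The polar divisor $N_Y$ of $\omega$ is an elliptic curve or a cycle of rational curves, and $B$ is positive along it.

Suppose that $\eta$ is as in \eqref{e-crit} for $(X,\Delta)$. As $Y$ is rational, multiplication by $[\psi]$ sends $\eta$ to a class in
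\[
H^2(Y,W_h\mathcal I_{N_Y})\simeq H^1(N_Y,W_h\cO_{N_Y})
\]
which is killed by $F$. Its image in $H^1(\cO_{N_Y})$ is nonzero, since it pairs nontrivially with $\omega$. For a cycle this is impossible with $h=1$. So $N$ is an elliptic curve, and (1) follows by adjunction. For an elliptic curve it is impossible with $h=2$. So $(X,\Delta)$ is $2$-quasi-$F$-split.

The anticanonical ring of $\oS$ modulo $x_0$ is a section ring of an elliptic curve. Hence we can take $d=3$.

\smallskip\noindent\emph{Step 4: the bound on $N$.}
On $Y$, write $B=bN-Z$, where $b\geq\epsilon$ and $Z\geq0$ is exceptional over $\oS$. As $B$ is nef, $Z\cdot N_Y\leq bN^2\leq9b$. Since $-Z$ is nef over $\oS$, locally on $\oS$ there is an effective $\Q$-divisor $D$ whose pullback is $Z$ plus curves disjoint from $N_Y$. Its local intersection numbers with $N$ are at most $9b$. By inversion of adjunction, $(\oS,N+\frac1{9b}D)$ is lc. Therefore $v(Z)\leq9b\,a(v)$, that is,
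\[
v(N)\leq v(B)/b+9a(v).
\]
Along $C$ we have $a(v)\leq5v(B)$ by \eqref{e-a}. Hence $N\leq(\frac1\epsilon+45)B$.
\end{proof}

\section{Cocycles of one-forms}

The goal of this section is to write the cocycles of Subsection \ref{ss-qfs} as coboundaries of rational forms, and to locate the poles of these forms.

\subsection{Solving a cocycle}
Let $\oS$ be a model of type $(d,\nu)$ given by Proposition \ref{p-K3model} (the \emph{K3 case}) or Proposition \ref{p-dPmodel} (the \emph{del Pezzo case}). Let $N^+$ be the smallest $\Q$-divisor on $X$ with $N\leq N^+$. On $\tX$, it is the maximum of the $G$-translates of the trace of $N$. Hence it is nef, and $N^+\leq\nu B$. Put $\Lambda:=\sum_{\Gamma\subseteq C}a(\Gamma)\Gamma$, so that $\Lambda\leq(c-1)B$.

\begin{proposition}\label{p-solve}
Let $(\xi_{ij})$ be a cocycle of $\cB_m(M)$, and assume that $A:=p^mM$ has degree $\alpha>c-1+2d\nu$. Let $P$ be the positive part of $A-\Lambda-dN^+$ and set $Q:=P+dN$. Then
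\begin{equation}\label{e-P}
P\geq A-(c-1+d\nu)B ,
\end{equation}
and there are rational one-forms $\delta_i$ on $\tX$ with $\xi_{ij}=\delta_i-\delta_j$ such that the following hold for every $v$ centred over $U_i$.
\begin{enumerate}
\item Suppose that the centre of $v$ on $\oS$ is not a singular point. Then the coefficients of $\delta_i$ have value $\geq v(Q)$ in a local basis of $\Omega^1_{\oS}$ in the K3 case, and of $\Omega^1_{\oS}(\log N)$ in the del Pezzo case.
\item In the K3 case, $v(\delta_i)\geq v(Q)-20a(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The right hand side of \eqref{e-P} is ample and is at most $A-\Lambda-dN^+$. This proves \eqref{e-P}.

Set $x_0=1$ and $d_l:=\deg x_l$, so that $x_l$ is a function with $v(x_l)\geq-d_lv(N)$. Let $\theta_{ij}$ be the derivation of $k(\tX)$ whose contraction with $\omega$ is $\xi_{ij}$. Then $\theta_{ij}(x_l)=\pm\,dx_l\wedge\xi_{ij}/\omega$. Since $\xi_{ij}$ has order $\geq A$ and is $A$-regular away from $C$, this is a section of $\cO_{\tX}(-A+\Lambda+d_lN^+)$. So it is a section of $\cO_{\tX}(-P_l)$, where
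\[
P_l:=P+(d-d_l)N^+ .
\]
The direct image of this sheaf on $X$ is $\bigoplus_q\cO_X(-P_l+q\dv\psi)$. It has no $H^1$ by Lemma \ref{l-van}. Hence $\theta_{ij}(x_l)=y_{i,l}-y_{j,l}$ for sections $y_{i,l}$ of $\cO_{\tX}(-P_l)$ over $U_i$. We take $y_{i,0}=0$.

Let $f\in I$ be homogeneous of degree $\leq2d$. The functions $\sum_l(\partial f/\partial x_l)\,y_{i,l}$ do not depend on $i$, so they form a global section of $\cO_{\tX}(-P+dN^+)$. But $P-dN^+\geq A-(c-1+2d\nu)B$, and the latter is ample. So this section is zero. Therefore there are derivations $\theta_i$ of $k(\tX)$ with $\theta_i(x_l)=y_{i,l}$, and $\theta_{ij}=\theta_i-\theta_j$. Let $\delta_i$ be the contraction of $\omega$ with $\theta_i$.

We have $v(\theta_ix_l)\geq v(Q)-d_lv(N)$. By the Leibniz rule, $v(\theta_iu)\geq v(Q)$ for every $u$ in the local ring of $\oS$ at the centre of $v$. This proves (1) in the K3 case. In the del Pezzo case, let $g$ be a local equation of $N$, and choose $l$ such that $g^{d_l}x_l$ is a unit. Then also $v(\theta_ig/g)\geq v(Q)$, which gives (1).

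For (2), we may assume that the centre is a singular point. \'Etale locally it is $x^2=g(y,z)$, and $\omega$ is a unit times $dy\wedge dz/x$. Thus $v(\delta_i)\geq v(Q)-v(x)$. The singularity has rank $\leq21$, so its Coxeter number $\kappa$ is at most $40$. The log canonical threshold of $g$ is $\frac12+\frac1\kappa$. Hence that of $x$ on $\oS$ is $\frac2\kappa$, and $v(x)\leq20a(v)$.
\end{proof}

\subsection{Poles along the boundary}
In this subsection, $(X,\Delta)$ is exceptional and $C$ is small. Given a birational morphism $Y\to X$, let $E$ be the reduced preimage of $C$, and let $D$ be the union of $E$ and the strict transform of $\Supp\Delta$. For a component $\Gamma$ of $E$, put $\ell_\Gamma:=(D-\Gamma)\cdot\Gamma$. We call $\Gamma$ \emph{branching} if $\ell_\Gamma\geq3$.

A \emph{twig} at a point $x$ of a branching component $\Gamma$ is a negative definite chain $\Gamma_1,\dots,\Gamma_s$ in $E$, with $s\geq0$, which starts at $x$. It meets the rest of $D$ only at $x$ and possibly at its far end, in a component $\Gamma_{s+1}$ of $D-E$. Its \emph{order} $m_x$ is $\det(-\Gamma_q\cdot\Gamma_{q'})_{q,q'\leq s}$, multiplied by $r_{\Gamma_{s+1}}$ if $\Gamma_{s+1}$ is present.

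\begin{lemma}\label{l-tree}
There are a morphism $Y\to X$, which is an isomorphism away from $C$, and an effective nef and big $\Q$-divisor $H$ on $Y$ with the following properties.
\begin{enumerate}
\item $(Y,D)$ is log smooth along $E$, $\Supp H=E$, and $H\leq(c-1)B$.
\item If $\Gamma$ is not branching, then $H\cdot\Gamma=0$. If $\Gamma$ is branching, then $H_\Gamma=a(\Gamma)$ and
\[
H\cdot\Gamma=\ell_\Gamma-2-\sum\frac1{m_x},
\]
where the sum is over the twigs of $\Gamma$, and all $m_x\geq2$.
\item A branching component with $H\cdot\Gamma=0$, called a \emph{fork}, has $\ell_\Gamma=3$ and two twigs of order $2$. It is joined by a chain of non-branching components to a component on which $H$ is positive.
\item Every effective nef $\Q$-divisor $P$ supported on $E$ satisfies
\[
\sum_{\Gamma\ \mathrm{branching}}(\ell_\Gamma-2)P_\Gamma\leq42\,H\cdot P .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
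Start with a log resolution over $C$. Let $\Delta^\circ$ be the strict transform of the part of $\Delta$ not in $C$. The divisor $K+E+\Delta^\circ\sim_\Q\sum_{\Gamma\subseteq E}a(\Gamma)\Gamma$ is big. Let $H$ be its positive part, which is pulled back from the log canonical model. Only components of $E$ are contracted on this model, since every curve meets $E$. The log discrepancy of the model at $v$ is $a(v)-v(H)$. So $v(H)\leq a(v)$, with equality at lc places. By \eqref{e-a}, $H\leq(c-1)B$.

Take a dlt modification of the log canonical model, and then its minimal log resolution along the reduced boundary. The latter attaches a twig of order $m$ at each point where the different has coefficient $1-1/m$ \cite[Section 3.3]{Kol}. A component of $C$ has $a<1$, so its log discrepancy with respect to the reduced divisor $D$ is zero. We can therefore extract all components of $C$ by blowing up nodes of $D$. The resulting surface $Y$ maps to $X$.

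Now (1) is clear, and (2) follows from adjunction and Theorem \ref{t-K3}(1). On the dlt model, a boundary component with $H\cdot\Gamma=0$ meets another one. So its different has coefficients $(1,1)$ or $(\frac12,\frac12,1)$. This gives (3).

We prove (4). Let $\Gamma'$ be a fork joined to $\Gamma$. The fork, its twigs and the connecting chain are orthogonal to $H$, so they form a negative definite curve. After contracting the twigs, we get a chain whose determinant $\delta$ lies in $\frac12\Z_{>0}$. As $P$ is nef, $P_{\Gamma'}\leq P_\Gamma/\delta\leq2P_\Gamma$. So it suffices to show that
\[
\ell_\Gamma-2+2f\leq42\,H\cdot\Gamma
\]
when $H\cdot\Gamma>0$ and $f$ forks are joined to $\Gamma$. We use (2).
\begin{itemize}
\item If $\ell_\Gamma=3$, then $H\cdot\Gamma\geq\frac1{42}$ for $f=0$, and $H\cdot\Gamma\geq\frac16$ for $1\leq f\leq3$.
\item If $\ell_\Gamma=4$, then $H\cdot\Gamma\geq\frac16$ for $f=0$, and $H\cdot\Gamma\geq\frac12$ for $1\leq f\leq4$.
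\item If $\ell_\Gamma\geq5$, then $42H\cdot\Gamma\geq21\ell_\Gamma-84\geq3\ell_\Gamma-2$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{p-poles}
Assume that $A=p^mM$ has degree $\alpha>42(c-1)$. Let $\delta_i$ be rational one-forms on $X$ whose differences form a cocycle of $\cB_m(M)$. Assume the following.
\begin{enumerate}
\item[(a)] $\delta_i$ is $A$-regular along every prime divisor of $U_i$ not contained in $C$.
\item[(b)] $\ord_\Gamma\delta_i\geq(A-\alpha B+\frac65H)_\Gamma$ for every branching $\Gamma$ centred on $U_i$.
\end{enumerate}
Then there is a negative definite curve $\Sigma\subseteq C$ with the following property. For every prime divisor $\Gamma\not\subseteq\Sigma$ of $U_i$, we have $\ord_\Gamma\delta_i\geq A_\Gamma$, and $\delta_i$ is $A$-regular along $\Gamma$ if $r_\Gamma=1$.
\end{proposition}

\begin{proof}
For $\Gamma\subseteq E$ centred on $U_i$, put $Z_\Gamma:=\max\{0,A_\Gamma-\ord_\Gamma\delta_i\}$. This does not depend on $i$. Set $Z:=\sum Z_\Gamma\Gamma$ and $T:=\alpha B-Z\equiv A-Z$.

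If $Z_\Gamma>0$, then the $\delta_i$ restrict to a nonzero global section of $\Omega^1_Y(\log D)(-\lceil A-Z\rceil)|_\Gamma$. The residue sequence
\[
0\to\omega_\Gamma(D-\Gamma)\to\Omega^1_Y(\log D)|_\Gamma\to\cO_\Gamma\to0
\]
then gives
\begin{equation}\label{e-tango}
T\cdot\Gamma\leq\max\{0,\ell_\Gamma-2\},\qquad\text{and}\quad T\cdot\Gamma\leq0\ \text{ if the residue is nonzero.}
\end{equation}

\smallskip\noindent\emph{Step 1: $\tau:=\min_{\Gamma\subseteq E}T_\Gamma/H_\Gamma$ is larger than $42$.}
Suppose that $\tau\leq42$. Then $A':=A-\alpha B+\tau H$ is strictly smaller than $A$ along every component of $E$, and $A'\equiv\tau H$. We regard the $\delta_i$ as sections of $\Omega^1_Y(\log D)(-\lceil A'\rceil)$.

Call $\Gamma$ \emph{critical} if $T_\Gamma=\tau H_\Gamma$. In this case $Z_\Gamma>0$ and $A'_\Gamma\in\Z$. If $\Gamma$ is critical and $T\cdot\Gamma\leq0=H\cdot\Gamma$, then all its neighbours in $E$ are critical. By \eqref{e-tango}, this applies to non-branching components. So some branching component is critical, and $\tau\geq\frac65$ by (b).

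Let $\Gamma$ be a critical branching component along which the residue vanishes. We then have a nonzero section $\beta$ of $\omega_\Gamma(D-\Gamma)(-\lceil A'\rceil)$. For a point $x$ where $\Gamma$ meets another component $\Gamma_1$ of $D$, put
\[
e_x:=\ord_x\beta+\{-A'_{\Gamma_1}\}\geq0 ,
\]
where $\ord_x$ is the order of vanishing as a section of this line bundle. If $\Gamma_1\subseteq E$, then $e_x\geq(T-\tau H)_{\Gamma_1}$. Taking degrees and using Lemma \ref{l-tree}(2), we get
\begin{equation}\label{e-degree}
(\tau-1)H\cdot\Gamma+\sum_xe_x\leq\sum_{\rm twigs}\frac1{m_x}.
\end{equation}

We claim that $e_x\geq1/m_x$ for a twig with $p\nmid m_x$. Since $A'$ is numerically trivial on $\Gamma_1,\dots,\Gamma_s$, we have $m_xA'_{\Gamma_1}\in\Z$. So we may assume that $A'_{\Gamma_1}\in\Z$. Then $A'$ is integral along the whole twig, including $\Gamma_{s+1}$, and $\cO_Y(A')$ is trivial near $\Gamma_1\cup\dots\cup\Gamma_s$. The residues along $\Gamma_1,\dots,\Gamma_s$ are therefore constants $\rho_1,\dots,\rho_s$. The residue theorem on $\Gamma_q$ gives
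\[
\rho_{q-1}+(\Gamma_q^2)\rho_q+\rho_{q+1}=0 .
\]
Here $\rho_0=0$ by assumption, and $\rho_{s+1}=0$ by (a). The determinant of this system is prime to $p$, so $\rho_1=0$. Thus $\beta$ vanishes at $x$, which proves the claim.

Now let $\Gamma$ be a critical fork. By \eqref{e-tango} if its residue is nonzero, and by \eqref{e-degree} and the claim otherwise, its neighbour outside the twigs is critical. Following the chain, we see that in any case there is a critical $\Gamma$ with $H\cdot\Gamma>0$. As $T\cdot\Gamma\geq\tau H\cdot\Gamma>0$, its residue vanishes. Let $u$ be the number of its twigs with $p\mid m_x$. Then \eqref{e-degree} gives $(\tau-1)H\cdot\Gamma\leq u/43$. On the other hand, Lemma \ref{l-tree}(2) gives $H\cdot\Gamma\geq u(\frac16-\frac1{43})$. Hence $\tau\leq\frac{43}{37}<\frac65$, a contradiction.

\smallskip\noindent\emph{Step 2: conclusion.}
Let $\Sigma\subseteq C$ be the union of the components along which the conclusion fails. The first inequality of \eqref{e-tango} holds for each of them. Indeed, if $Z_\Gamma=0$, then $r_\Gamma=1$, and the residues of the $\delta_i$ glue to a nonzero section of $\cO_\Gamma(-\lceil A-Z\rceil)$. It also holds for every $\Gamma$ exceptional over $X$, since $T\cdot\Gamma=-Z\cdot\Gamma\leq0$ when $Z_\Gamma=0$.

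If $\Sigma$ were not negative definite, it would support an effective nef divisor $P\neq0$. Pulling $P$ back to $Y$ and using Lemma \ref{l-tree}(4), we would get
\[
\tau H\cdot P\leq T\cdot P\leq\sum_{\Gamma\ \mathrm{branching}}(\ell_\Gamma-2)P_\Gamma\leq42\,H\cdot P .
\]
As $H\cdot P>0$, this contradicts Step 1.
\end{proof}

\section{Heights of log del Pezzo pairs}

We now prove Theorems \ref{C} and \ref{D}. Recall that a K3 surface has no nonzero global one-forms \cite{RS}. The Du Val singularities of our models are tame quotient singularities, so reflexive one-forms on them are regular on every resolution.

\begin{lemma}\label{l-onK3}
Assume that $(X,\Delta)$ is exceptional and $C$ is small, and take the model of Proposition \ref{p-K3model}. Let $M$ be $L$ or $L+C$, and assume that $p^mM$ has degree $\alpha>(c-1)(\rho+1)$. Let $\zeta\in H^2(W_m\cO_X(-M))$ satisfy $F\zeta=0$, and assume that $R^{m-1}\zeta$ has nonzero image in $H^2(\cO_X(-L))$.

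Apply Proposition \ref{p-solve} to a cocycle representing $\zeta$. Then the $\delta_i$ are closed rational forms on $X$, they are $p^mM$-regular away from $C$, and $d\,\Car^{m-1}(\psi^{p^m}\delta_i)$ is a nonzero constant multiple of $\omega$. In particular, $m\geq2$.
\end{lemma}

\begin{proof}
Let $Y$ be an equivariant common resolution of $\tX$ and $S$. Multiplication by $[\psi]$ sends $\zeta$ to a class $\zeta'\in H^2(W_m\cO_Y)$ killed by $F$. The class $R^{m-1}\zeta'$ is nonzero, as it pairs nontrivially with $\omega$. The cocycle of $\zeta'$ is $\xi'_{ij}=\delta'_i-\delta'_j$, where $\delta'_i:=\psi^{p^m}\delta_i$. By \eqref{e-P},
\[
Q+\dv\psi^{p^m}\geq(\alpha-c+1-d\nu)B+dN .
\]
So $\delta'_i$ is regular along the prime divisors of $\oS$ centred over $U_i$, and it has order $>1$ along those in $N$.

We show that $\delta'_i$ is regular on $Y$ over $U_i$. As $\oS$ has rational singularities, $\zeta'$ comes from $\oS$. Hence the class of $\xi'$ in $H^1(Y,\Omega^1_Y)$ is pulled back from $H^1(\oS,\Omega^{[1]}_{\oS})$. The class on $\oS$ vanishes outside a finite set, so it is zero by reflexivity. Thus $\xi'_{ij}=\delta''_i-\delta''_j$ for regular forms $\delta''_i$. The differences $\delta'_i-\delta''_i$ glue to a reflexive one-form on $\oS$, which must be zero.

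A regular solution is unique, so the $\delta'_i$ have the same character as $\xi'$. Hence the $\delta_i$ descend to $X$, and they are $p^mM$-regular away from $C$. The $d\delta'_i$ glue to a regular two-form on $Y$ which vanishes along $N$. So the $\delta'_i$ are closed.

For $q<m$, the forms $\Car^q\xi'_{ij}$ are closed. We only use the lemma for $m\leq2$, and we restrict to this case. Then the $d\,\Car^{m-1}\delta'_i$ are defined and glue to a multiple of $\omega$. Suppose that this multiple is zero. Then the $\Car^m\delta'_i$ glue to a global one-form, which vanishes. So the $\Car^{m-1}\delta'_i$ are locally exact, and $R^{m-1}\zeta'=0$, a contradiction.
\end{proof}

\noindent As indicated in its proof, Lemma \ref{l-onK3} is asserted and used only for $m\in\{1,2\}$.

\begin{theorem}\label{t-height2}
$(X,\Delta)$ is $2$-quasi-$F$-split.
\end{theorem}

\begin{proof}
By Proposition \ref{p-dPmodel}, we may assume that $(X,\Delta)$ is exceptional. Fix a small $C$. Suppose that $\eta\in H^2(W_2\cO_X(-L))$ is as in \eqref{e-crit}.

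\smallskip\noindent\textbf{Case 1.} $(p,n)=(43,66)$.

As $\varphi(66)=20$, each primitive character of $G$ occurs exactly once in $H^2_{\rm crys}(S)$. Let $\chi$ be the character of $\omega$. Since $43^2\equiv1\pmod{66}$, Frobenius exchanges the eigenlines of $\chi$ and $\chi^{43}$. As $\chi^{43}\neq\chi^{\pm1}$, their Hodge slopes are $2$ and $1$. So the Newton slope $3/2$ occurs, and the formal Brauer group of $S$ has height $2$. It follows that the kernel of $F$ on $H^2(S,W_2\cO_S)$ maps to zero in $H^2(S,\cO_S)$ \cite{vdGK}. The class $[\psi]\eta$ contradicts this.

\smallskip\noindent\textbf{Case 2.} $(p,n)\neq(43,66)$.

Since $c\leq n$, Proposition \ref{p-K3model} gives
\[
(c-1)(\rho+1)\leq\max\Bigl\{41\cdot43,\ 65\cdot25,\ \frac{n^2-1}2\Bigr\}<p^2 .
\]
Here we used that $n\leq60$ if $p=43$, and that $(66^2-1)/2<47^2$. So Lemma \ref{l-onK3} applies with $M=L$ and $m=2$. It shows that $\psi^p\,d\Car\delta_i$ is a nonzero constant multiple of $\omega_0/\psi$. Hence $\psi^{p+1}\in k(X)$, that is, $n\mid p+1$.

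We check the assumptions of Proposition \ref{p-poles} for $A=p^2L$. We have $p^2>42(c-1)$, and (a) holds by Lemma \ref{l-onK3}. By Proposition \ref{p-solve}(2), \eqref{e-P} and Lemma \ref{l-tree}, (b) holds provided that
\[
\frac{p^2}{c-1}-1-\frac\rho2-20\geq\frac65 .
\]
If $c\leq\frac{p+1}2$, the left hand side is at least $2p-42$. Otherwise $c=n=p+1>42$, and it is at least $p-21-\max\{12,\frac p4\}\geq10$.

Let $\Sigma$ be as in Proposition \ref{p-poles}. In codimension one outside $\Sigma$, the $\delta_i$ are sections of $\Omega^1_X(\log\Delta_\red)(-p^2L)$. So the $d\Car\delta_i$ glue to a nonzero section of $\cO_X(K_X+\Delta_\red+\lfloor-pL\rfloor)$ on $X\setminus\Sigma$. Contracting $\Sigma$, we obtain a log del Pezzo pair $(X',\Delta')$ with standard coefficients such that
\[
H^0\bigl(X',\cO_{X'}(K_{X'}+\Delta'_\red+\lfloor p(K_{X'}+\Delta')\rfloor)\bigr)\neq0 .
\]
By \cite[Theorem 5.5]{K2}, this group vanishes for every such pair when $p>41$. This is a contradiction.
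\end{proof}

\begin{theorem}\label{t-inj}
Let $M$ be an orbifold divisor of degree $\mu>1$. Assume that $(X,\Delta)$ is exceptional, or that it is $\epsilon$-lc and $p\mu>6/\epsilon+275$. Then $F$ is injective on $H^2(\cO_X(-M))$.
\end{theorem}

\begin{proof}
Suppose that $\zeta\neq0$ and $F\zeta=0$. Let $(\xi_{ij})$ be a corresponding cocycle of $\cB_1(M)$. By \eqref{e-dual}, $(X,\Delta)$ is not $F$-split.

\smallskip\noindent\textbf{Case 1.} $(X,\Delta)$ is exceptional.

For every small $C$, we have $p(c+1)>43(c-1)\geq(c-1)(\rho+1)$. So Lemma \ref{l-onK3} with $m=1$ gives the following.
\begin{enumerate}
\item[$(\dagger)$] The kernel of $F$ on $H^2(\cO_X(-L-C))$ maps to zero in $H^2(\cO_X(-L))$.
\end{enumerate}
Now let $C$ have minimal degree $c$. By \eqref{e-dual}, there is an effective $C'\sim M-L$ such that $\zeta$ survives in $H^2(\cO_X(-M+C'))$. By $(\dagger)$, $C'$ is not small. Hence $\mu\geq c+2$.

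Next, apply $(\dagger)$ to $g\zeta$ for all $g\in H^0(\cO_X(M-C-L))$. By \eqref{e-dual}, $\zeta$ dies in $H^2(\cO_X(-M+C))$. So $\xi_{ij}=\delta_i-\delta_j$ for sections $\delta_i$ of $\cB_1(M-C)$.

Proposition \ref{p-poles} applies to these forms, with $A=pM$. Indeed, $p\mu>42(c-1)$ and (a) holds. Also (b) holds, because the $\delta_i$ have order at least $A-pC=A-p\mu B+p(\mu-c)B$, and
\[
p(\mu-c)B\geq\frac{2p}{c-1}H\geq\frac{86}{65}H .
\]
Then $\zeta=0$ by Lemma \ref{l-support}, a contradiction.

\smallskip\noindent\textbf{Case 2.} $(X,\Delta)$ is not exceptional.

Take the model of Proposition \ref{p-dPmodel}. As $c-1+2d\nu\leq6/\epsilon+275<p\mu$, Proposition \ref{p-solve} applies. Its estimates are $G$-invariant here, so after averaging the $\delta_i$ are forms on $X$.

Write the trace of $Q$ on $\oS$ as $pM'$. By \eqref{e-P}, $M'$ is numerically a positive multiple of $N$. Away from $N$ it agrees with $M$, so it is integral there. The $d\delta_i$ glue to a section of $\omega_{\oS}(N)(-pM')\simeq\cO_{\oS}(-pM')$, so they vanish. Then the $\Car\delta_i$ glue to a reflexive section of $\Omega^1_{\oS}(\log N)(-M')$. The bundle $\Omega^1_{\oS}(\log N)|_N$ is an extension of $\cO_N$ by $\cO_N$. So this section vanishes to every order along $N$, and it is zero. Thus the $\delta_i$ are exact.

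Let $\Sigma$ be the support of the negative part of $pM-\Lambda-dN^+$. For a prime divisor $\Gamma\not\subseteq\Sigma$ of $U_i$, Proposition \ref{p-solve}(1) and \eqref{e-a} give
\[
\ord_\Gamma\delta_i\geq pM_\Gamma-\Lambda_\Gamma>pM_\Gamma-1/r_\Gamma .
\]
As the order is an integer, it is at least $pM_\Gamma$. Again $\zeta=0$ by Lemma \ref{l-support}.
\end{proof}

\section{Heights of klt threefolds}

\subsection{The upper bound}\label{ss-upper}
Let $x\in(V,\Delta_V)$ be a three-dimensional klt singularity with standard coefficients. A \emph{plt blow-up} is a projective birational morphism $f\colon W\to V$ such that $X:=f^{-1}(x)_\red$ is a prime divisor, $-X$ is $f$-ample, and $(W,X+\Delta_W)$ is plt, where $\Delta_W:=f^{-1}_*\Delta_V$. Plt blow-ups exist for $p>5$, also when $V$ is not $\Q$-factorial (see \cite[Proposition 2.15]{GNT} and \cite[Section 5]{LP}).

By \cite[Theorems 3 and 19]{BK}, $X$ is normal, and $\cO_W(D)$ is Cohen--Macaulay for every $\Q$-Cartier $\Q$-divisor $D$ with $\{D\}\leq\Delta_W$. Adjunction gives a log del Pezzo pair $(X,\Delta)$ with standard coefficients. This is the Koll\'ar component.

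\begin{proof}[Proof of Theorem \ref{A}]
If $(X,\Delta)$ is exceptional, set $h:=2$. Assume that $V$ is affine. Choose $K_W$ so that $D:=K_W+X+\Delta_W$ does not contain $X$, and choose $X'\sim X$ not containing $X$. We may take $L=-D|_X$. Then $X'|_X\equiv-L/a_0$, where $a_0>0$ is the log discrepancy of $X$ over $(V,\Delta_V)$.

For $q,t\in\Z$, the restriction $(qD+tX')|_X$ is an orbifold divisor, and
\[
\cO_W(qD+tX)/\cO_W(qD+(t-1)X)\simeq\cO_X\bigl((qD+tX')|_X\bigr).
\]
Indeed, this holds in codimension two on $W$ by the structure of plt surface pairs, and both sides are $S_2$ (cf.\ \cite[Proposition 2.29]{K1}).

Fix $q\in\{1,p\}$, and consider the sheaves $W_h\cO_W(qD+tX)$ for $t\in\Q$. They jump only for $t\in p^{1-h}\Z$. If $i\geq0$ is minimal with $p^it\in\Z$, then the graded piece at $t$ is
\[
V^iW_{h-i}\cO_X\bigl(p^i(qD+tX')|_X\bigr),
\]
where $V$ now denotes the Verschiebung. These pieces have no $H^1$, by the remark after Lemma \ref{l-van}. Hence the groups
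\[
\Fil_t:=H^2(W,W_h\cO_W(qD+tX))
\]
form an exhaustive filtration of $H^2(W\setminus X,W_h\cO_W(qD))$, and its graded pieces are the $H^2$ of the sheaves above. For $q=1$, this group is the local cohomology in \eqref{e-crit}. Frobenius maps $\Fil_t$ to $\Fil_{pt}$. On graded pieces it induces $F$, followed by the injective map $V$ if $i>0$.

For Witt length one and $q=1$, we have $\Fil_t=0$ for all $t<0$. Indeed, this holds for $t\ll0$ by Serre vanishing, and the graded piece at $t<0$ is dual to $H^0(\cO_X(-tX'|_X))=0$.

Suppose now that $\eta$ is as in \eqref{e-crit}. As $R^{h-1}\eta\neq0$, there is a least $t$ with $\eta\in\Fil_t$, and $t\geq0$. The leading term of $\eta$ is killed by $F$. Write it as $V^{h-m}\zeta$, where
\[
\zeta\in H^2(W_m\cO_X(-M)),\qquad R^{m-1}\zeta\neq0,\qquad M\equiv p^{h-m}(1+t/a_0)L .
\]
Since $V$ is injective on $H^2$, we have $F\zeta=0$.

If $m\geq2$, use \eqref{e-dual} to choose $g\in H^0(\cO_X(M-L))$ with $gR^{m-1}\zeta\neq0$. Then $[g]R^{m-2}\zeta$ contradicts Theorem \ref{t-height2}. So $m=1$, and $M$ has degree $\mu\geq p^{h-1}>1$. This contradicts Theorem \ref{t-inj}.
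\end{proof}

\subsection{Klt threefolds of large height}\label{ss-examples}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Give $(x,y,z,w)$ weights proportional to $(2l,3l,l,6)$. The leading form $y^2-x(x-z^2)(x-\lambda z^2)-w^l$ has an isolated singularity, and its degree is less than the sum of the weights. So the weighted blow-up $W\to V_l$ is a plt blow-up with tame quotient singularities, and $V_l$ is klt.

If $l=6m$, then the Koll\'ar component is a smooth del Pezzo surface of degree one. Its boundary is $1-\frac1m$ times a smooth curve, so it is $\frac1m$-lc.

If $l$ is prime to $6$, then $X\simeq\bP(1,2,3)$ has Picard number one. So any Weil divisor on $W$ becomes numerically trivial over $V_l$ after adding a rational multiple of $X$. By the base point free theorem (see \cite[Section 2]{GNT}), $V_l$ is $\Q$-factorial.

\smallskip
(2) Let $\mathcal E$ and $\mathcal E'$ be the Legendre curves over $k[[w]]$ with parameters $\lambda^{1/p}+w$ and $\lambda+w^p$. Thus $\mathcal E'=\mathcal E^{(p)}$. The absolute Frobenius of $\mathcal E'$ is $\Phi\circ\mathrm{pr}$, where $\mathrm{pr}\colon\mathcal E'\to\mathcal E$ is the projection and $\Phi\colon\mathcal E\to\mathcal E'$ is the relative Frobenius. On $H^1(\cO)$, the map $\Phi^*$ is the Hasse invariant of $\mathcal E$. It has a simple zero at $w=0$ \cite{Igu}.

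For $t\geq0$, put $M_t:=H^1(\mathcal E,W_h\cO(t\dv w))$, and define $M'_t$ in the same way. The graded pieces of the $V$-filtration of $M_t$ are $w^{-\lfloor p^it\rfloor}H^1(\mathcal E,\cO)$. Let $e\in M_0$ lift a generator of $H^1(\mathcal E,\cO)$.

Set $t_i:=1+p^{-1}+\dots+p^{-i}$ and $t_{-1}:=0$. We solve $\Phi^*e'=e$ one Witt coordinate at a time. At the $i$-th step, the error lies in $M_{t_{i-1}}$, and its leading coefficient has a pole of order at most $p^it_{i-1}$. It is corrected by a term with a pole of order at most $p^it_{i-1}+1=p^it_i$. We end with $e'\in M'_t$, where $t:=t_{h-1}$. The class $R^{h-1}e'$ has a simple pole, and
\[
Fe'=\mathrm{pr}^*\Phi^*e'=\mathrm{pr}^*e\in M'_0 .
\]

Let $\mathcal U$ be the $\mathbb G_m$-bundle over $\mathcal E'$ given by $y^2=x(x-z^2)(x-(\lambda+w^p)z^2)$ with $(x,y,z)\neq0$. Put $\mathcal Q_s:=W_h\cO(s\dv w)/W_h\cO$. Then $e'$ defines a class in $H^1(\mathcal U,\mathcal Q_t)$ which is killed by $F\colon\mathcal Q_t\to\mathcal Q_{pt}$.

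The Witt coordinates of sections of $\mathcal Q_t$ and $\mathcal Q_{pt}$ have poles of order at most $p^ht=p+\dots+p^h\leq l$. In terms of the numerators of these coordinates, addition and $F$ are given by polynomials over $k[w]$. So both sheaves and the map $F$ depend only on $\cO/w^l$.

Modulo $w^l$, the scheme $\mathcal U$ coincides with our hypersurface minus the origin. The connecting homomorphism on the latter therefore gives a class
\[
\eta\in H^2(V_l\setminus\{0\},W_h\cO)=H^3_{\mathfrak m}(W_h\cO_{V_l})\qquad\text{with}\qquad F\eta=0 .
\]
The class $R^{h-1}\eta$ is the image of a generator of $H^1(\mathcal E'_{w=0},\cO)\subseteq H^2_{\mathfrak m}(\cO_{V_l}/w)$. It is nonzero because $V_l$ is Cohen--Macaulay. As $K_{V_l}\sim0$, (2) follows from \eqref{e-crit}.

\smallskip
(3) By (2), the height is larger than $h$. By (1), we have $6/\epsilon=l$, so Theorem \ref{A} shows that the height is at most $h+1$.
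\end{proof}

\end{document}
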